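\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{{\rm SLE}}
\newcommand{\CLE}{{\rm CLE}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}

\title{What the range of a non-simple $\SLE$ curve determines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Sheffield and Werner proved that an $\SLE_\kappa$ curve with $\kappa\in(4,8)$ is not a function of its range. We find all the trajectories that remain possible. Given the range, and the side of the curve on which each complementary component lies, the support of the conditional law is the closure of the set of curves obtained by cutting the true curve into finitely many arcs and tracing these in another order. For $\kappa\le 5.61$, the range alone gives the same support. We also show, for all $\kappa\in(4,8)$, that the $\eps$-neighborhood of the true trajectory has conditional probability $\exp(-\eps^{-(1+\kappa/8)+o(1)})$ given the range.
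\end{abstract}

\maketitle

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}

For $\kappa\in(4,8)$, the Schramm-Loewner evolution $\SLE_\kappa$ \cite{S0} is a random curve that touches itself in every time interval without crossing itself, and whose range has dimension $d:=1+\kappa/8$ \cite{RS05,Bef}. Miller, Sheffield and Werner \cite[Theorem~1.1]{MSW} discovered that this curve cannot be reconstructed from the set of points that it visits: its conditional law given the range is almost surely non-atomic. Their proof produces, with positive probability, one pair of double points at which the strands can be reconnected.

The present paper is about the extent of this ambiguity. Which trajectories are still possible once the range has been seen, and how much information is missing?

We consider curves modulo increasing reparameterization. The distance $\rho(\gamma,\gamma')$ is the infimum over parameterizations of the uniform distance, and $B_\rho(\gamma,\eps)$ denotes an open ball. Let $\eta$ be an $\SLE_\kappa$ in the unit disk $\D$ from $-i$ to $i$, with range $K$. A \emph{rearrangement} of $\eta$ is a curve from $-i$ to $i$ obtained by cutting $\eta$ into finitely many arcs and tracing each of them once, in its original direction, in some order.

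Rearrangements preserve a little more than the range. Fix a simple arc $J$ from $i$ to $-i$ that passes outside $\ol\D$, on the left. When $\gamma$ goes from $-i$ to $i$, let $\wh\gamma$ be the loop formed by $\gamma$ and $J$. The complementary components of $\wh\eta$ are its \emph{bubbles}. A bubble lies to the \emph{left} or to the \emph{right} of $\eta$ according to whether $\wh\eta$ has winding number $1$ or $0$ around it. The \emph{oriented range} is the range together with these winding numbers. A \emph{gate} is a point of $K$ on the boundary of both a left and a right bubble. We call a simple arc $\omega\subset K$ from $-i$ to $i$ \emph{one-way} if, at every gate on $\omega$, the left bubble lies to the left of $\omega$ and the right bubble lies to its right.

\begin{theorem}[The possible trajectories]\label{thm:support}
Fix $\kappa\in(4,8)$. Almost surely, the following three sets of curves coincide:
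\begin{enumerate}[(i)]
\item the support of the conditional law of $\eta$ given its oriented range;
\item the closure of the set of rearrangements of $\eta$;
\item the set of curves that have the same oriented range as $\eta$ and are limits of one-way arcs.
\end{enumerate}
The support of the conditional law of $\eta$ given its range alone contains this set. It is equal to this set if $\kappa\le\kappa_0$, where $\kappa_0\approx5.6158$ is the constant of \cite{GP}.
\end{theorem}

Thus any finite set of double points, however exceptional, can be reconnected, provided that the result is a single curve. Conversely, such reconnections approximate every possible trajectory. Description (iii) reads the answer off the oriented range.

Our second result is quantitative, and its setting is that of \cite[Theorem~1.1]{MSW}. Here the half-plane $\h$ carries the spherical metric.

\begin{theorem}[The amount of missing information]\label{thm:entropy}
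Fix $\kappa\in(4,8)$ and $T\in(0,\infty]$. Let $\eta$ be an $\SLE_\kappa$ in $\h$ from $0$ to $\infty$, parameterized by capacity, and let $\nu$ be the conditional law of $\eta|_{[0,T]}$ given $\eta([0,T])$. Almost surely, as $\eps\to0$,
\[
\nu\big(B_\rho(\eta|_{[0,T]},\eps)\big)=\exp\big(-\eps^{-d+o(1)}\big),\qquad d=1+\kappa/8 .
\]
\end{theorem}

This contains the non-atomicity of $\nu$. The proof gives the same formula for the unconditioned law of $\eta$, so seeing the range does not lower the exponent at all.

Both theorems rest on a statement about two curves. Let $x_1,\dots,x_4$ be distinct points of $\partial\D$ in counterclockwise order. Let $\p^\alpha$ be the law of the bichordal $\SLE_\kappa$ from $x_1$ to $x_2$ and from $x_3$ to $x_4$, and let $\p^\beta$ be the one from $x_1$ to $x_4$ and from $x_3$ to $x_2$.

\begin{theorem}[Touching strands hide their hookup]\label{thm:hookup}
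Fix $\kappa\in(4,8)$. Restricted to the event that the two curves intersect, the laws of their oriented range under $\p^\alpha$ and under $\p^\beta$ are mutually absolutely continuous.
\end{theorem}

The closest earlier work is \cite{MSW}. The idea of resampling the hookup at a pivotal point comes from there, and their moment estimates give the positive probability version of Theorem~\ref{thm:hookup} from which we start. For percolation, pivotal points were studied by Garban, Pete and Schramm \cite{GPS}. Ambrosio, Miller and Yuan \cite{AMY} proved that partially explored strands of a conformal loop ensemble ($\CLE$) can be relinked in any way. Their statement is not conditional on the range, but we rely on their Markov property. We also use the topological description of $\SLE_\kappa$ due to Duplantier, Miller and Sheffield \cite{DMS}. To our knowledge, neither the support nor the exponent was known for any $\kappa\in(4,8)$. We do not identify the conditional law itself, and for $\kappa>\kappa_0$ we do not decide whether the range determines the sides of the bubbles; see Section~\ref{sec:comments}.

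Here is the plan of the proofs. For Theorem~\ref{thm:hookup}, we explore the four strands so that only a tiny region next to their first intersection point stays hidden, and deduce a zero-one law. We then place $\eta$ in a $\CLE_\kappa$ and reconnect prescribed double points one at a time, the intermediate states containing loops. This gives (ii)$\,\subset\,$(i). The inclusions (i)$\,\subset\,$(iii)$\,\subset\,$(ii) are topological: we erase loops, follow the resulting simple arc in a planar graph drawn by $\eta$, and insert the unused edges as small cycles. For Theorem~\ref{thm:entropy}, we find about $\eps^{-d}$ disks of radius $\eps$ in which the order of visits is chosen independently.

\section{Preliminaries}

From now on $\kappa\in(4,8)$ is fixed, and constants may depend on it.

\subsection{Spanning tree analogy}\label{subsec:tree}

The following classical picture guides the proofs but is not used in them. The edges traced by a lattice interface form a directed plane graph, with left and right faces. Its non-crossing Eulerian tours correspond to spanning trees on the set of left faces. In a loop model these tours all have the same weight, and any two are linked by edge exchanges, each of which reconnects two double points. In the continuum there is no such finite graph. In particular, two curves with the same range need not a priori have the same double points.

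\subsection{Background on $\SLE_\kappa$ and oriented ranges}

Chordal $\SLE_\kappa$ is reversible \cite{IG3}. We use the following almost sure properties \cite{RS05,IG1,MW}.
\begin{enumerate}[(S1)]
\item There are no triple points \cite[Remark~5.3]{MW}. Both simple and double points are visited in every time interval. The range has zero area.
\item The curve avoids any given boundary point other than its endpoints. It visits the points of each of the two boundary arcs in order and at most once. If it hits a given open boundary arc, then its first point on that arc is a limit of later ones.
\item The left and right outer boundaries are simple arcs, whose points are visited in order. Neither meets the opposite boundary arc of the domain. In particular, no boundary point other than the endpoints is a cut point (see also the proof of \cite[Lemma~2.5]{GP}).
\end{enumerate}
Moreover, a closed boundary arc that contains neither endpoint is avoided with positive probability.

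Two finite families of directed curves, with the same set of starting points and the same set of endpoints, have the \emph{same oriented range} if they cover the same set and if their difference, which is a $1$-cycle, has winding number zero around every other point. This relation is preserved when the same curves are added to both families and when curves are concatenated. It is also preserved by conformal maps of $\D$ that extend continuously to $\ol\D$.

To view the oriented range as a random variable $\vec K$, we close the curves by fixed arcs and record the range and the winding number function. We use the Hausdorff metric for the former and a metric of convergence in Lebesgue measure for the latter.

\subsection{The chords of an $\SLE_\kappa$}

Let $\Sigma$ be the sphere made of two closed round disks $\Delta_L$ and $\Delta_R$ glued along a circle $\T$. Parameterize $\wh\eta$ by $\T$, with $\Delta_L$ on the left.

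\begin{proposition}[\cite{DMS}]\label{prop:mating}
Almost surely, $\wh\eta$ extends to a continuous surjection $\Phi\colon\Sigma\to\C\cup\{\infty\}$ such that every fiber is either a point or a single straight chord of $\Delta_L$ or of $\Delta_R$.
\end{proposition}

This is the description of $\SLE_\kappa$ as the interface in a mating of two forests of disks \cite[Section~1.4]{DMS}, recalled in \cite[Section~1.3]{GP}. Indeed, a looptree with filled loops is a disk in which the chord between any two identified times has been collapsed. The arc $J$ attaches each forest to one additional loop, and the chords are disjoint by (S1).

By a \emph{chord} we always mean a non-trivial fiber, so that chords correspond to double points. The components of the complement of $\T$ and the chords are the \emph{gaps}. Each gap is the interior of a convex hull of points of $\T$, and its sides are chords. The map $\Phi$ sends the gaps of $\Delta_L$ and $\Delta_R$ homeomorphically, with degree one, onto the left and right bubbles respectively.

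\begin{lemma}\label{lem:interlace}
Almost surely, if $v$ is an endpoint of a chord, then there are chords $(s,t)$ of the other disk with $s<v<t$ and with $s,t$ arbitrarily close to $v$. Consequently, no gate is a double point, and only countably many double points lie on boundaries of bubbles.
\end{lemma}

\begin{proof}
By reversibility, we may assume that the chord is $(u,v)$ with $u<v$. After a rational capacity time $q\in(u,v)$, the curve is an $\SLE_\kappa$ in the remaining domain, and it hits the boundary of that domain at time $v$. By (S2) and (S3), there are $q\le s<v<t$ with $\eta(s)=\eta(t)$. As $q\uparrow v$ we have $s\to v$, and also $t\to v$ because there is no triple point. The chord $(s,t)$ interlaces with $(u,v)$, so it belongs to the other disk.

If $v$ were in the closure of a gap of the other disk, this gap would lie in the arbitrarily small caps cut off by the chords $(s,t)$, which is impossible. This proves the claim about gates. Finally, a chord that meets the closure of a gap of its own disk is one of the countably many sides of that gap.
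\end{proof}

\subsection{Background on bichordal $\SLE_\kappa$ and $\CLE_\kappa$}

Under $\p^\alpha$ and $\p^\beta$, each curve is, given the other one, an $\SLE_\kappa$ in the complementary component that has its endpoints on its boundary. These laws are conformally invariant. The \emph{bichordal $\CLE_\kappa$ laws}, one for each of the two exterior link patterns, are mixtures of $\p^\alpha$ and $\p^\beta$ with positive weights. We write $\gamma_j$ for the strand traced from $x_j$.

An \emph{exploration} follows the strands, one after another, up to stopping times. It is \emph{unresolved} if the four tips are distinct prime ends of a single complementary component, in which the strands continue. We use three results.

\begin{enumerate}[(C1)]
\item Under a bichordal $\CLE_\kappa$ law and given an unresolved exploration, the remaining pair of curves has a bichordal $\CLE_\kappa$ law in the remaining domain (\cite[Section~3.1]{MSW}, \cite[Theorem~1.6]{AMY}).

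\item Let $\p$ be the bichordal $\CLE_\kappa$ law in $\D$ with marked points $-i,1,i,-1$. There are $p_0>0$, $r_k\to0$ and, for each $k$, finitely many events $E^k(u)$ with the following properties. Each is determined by an exploration, which may use independent randomness. On $E^k(u)$, this exploration is unresolved, the remaining domain has diameter at most $r_k$, and each hookup has conditional probability at least $p_0$. The variables $X_k=\sum_u\one_{E^k(u)}/\sum_u\p[E^k(u)]$ are bounded in $L^2$. This is \cite[Section~4.3]{MSW}; the moments are computed in the proof of Lemma~4.4 there.

\item Let $\Gamma$ consist of $\eta$ and of independent nested $\CLE_\kappa$'s in the components of $\D\setminus\eta$. Given disks $U\Subset V\Subset\D$, reveal the maximal arcs of $\Gamma$ that meet $\D\setminus V$ and avoid $U$. What remains consists of loops contained in $V$ and of finitely many \emph{strands}. Each strand is the part, between the first and last visits to $U$, of an arc of $\Gamma$ that runs in $V$ from $\partial V$ to $\partial V$. Let $V^*$ be the complementary component of the revealed arcs that contains $U$. Given the revealed arcs, the strands have the multichordal $\CLE_\kappa$ law in $V^*$ \cite[Theorem~1.11]{AMY}. In particular, each strand runs in the closure of one component of the complement of the others in $V^*$. If four given marked points are the endpoints of two strands that run in the same component of the complement of all other strands, then, given the latter, these two have a bichordal $\CLE_\kappa$ law in that component \cite[Definitions~1.4 and~1.5]{AMY}.
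\end{enumerate}

\section{Absolute continuity of the two hookups}

In this section we prove Theorem~\ref{thm:hookup}. Let $I$ be the event that the two curves intersect, that is, that their range is connected. Let $Q^\alpha$ and $Q^\beta$ be the laws of $\vec K$ under $\p^\alpha$ and $\p^\beta$. The \emph{modulus} $m$ of the marked domain is the extremal distance between the arcs $x_4x_1$ and $x_2x_3$.

Write $\iota(m)=\p^\alpha[I]$, and let $\theta(m)$ be the mass of the singular part of $Q^\alpha$ with respect to $Q^\beta$. Fix a Borel set $N$ with $Q^\beta(N)=0$ that carries this singular part. By symmetry, it suffices to show that
\begin{equation}\label{eq:goal}
\p^\alpha[I,\ \vec K\in N]=0 .
\end{equation}

\subsection{A priori estimates}

\begin{lemma}\label{lem:inherit}
Let $\CF$ be generated by an exploration. On the event that the exploration is unresolved, with remaining modulus $m'$, we have $\p^\alpha[\vec K\in N\mid\CF]\le\theta(m')$. Moreover, $\theta$ is non-increasing and $\iota$ is non-decreasing.
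\end{lemma}

\begin{proof}
Given the exploration, $\vec K$ is a function of the oriented range of the remaining pair, mapped to $\D$. Let $N'$ be the preimage of $N$ under this function. Under a bichordal $\CLE_\kappa$ law, it almost surely does not happen that the hookup is $\beta$ and $\vec K\in N$. By (C1), the hookup $\beta$ has positive conditional probability. Hence $N'$ is almost surely a null set for the law $Q^\beta$ of the remaining domain, and its $Q^\alpha$-mass is at most $\theta(m')$.

Now, under $\p^\alpha$, follow $\gamma_1$ until it hits the closed arc $x_2x_3$. It cannot hit the arc $x_3x_4$, so the exploration is unresolved before that time. The remaining modulus varies continuously and tends to $0$. We can therefore stop when it equals any given $m'<m$. The first statement gives $\theta(m)\le\theta(m')$. If the remaining curves intersect then $I$ holds, so $\iota(m)\ge\iota(m')$.
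\end{proof}

\begin{lemma}\label{lem:square}
We have $\iota(1)<1$ and $\theta(1)<1$.
\end{lemma}

\begin{proof}
Given one curve, the other is an $\SLE_\kappa$ that avoids it with positive probability. Thus $\iota(1)<1$.

The second bound is the resampling argument of \cite{MSW} in a different form. Work in the setting of (C2), and let $\one_\alpha$ and $\one_\beta$ be the indicators of the hookups. Let $f$ be a Lipschitz function of $\vec K$ with values in $[0,1]$. Two completions of the exploration that determines $E^k(u)$ have the same range and winding numbers outside a disk of radius $r_k$. On $E^k(u)$, the variable $f$ is therefore determined by that exploration up to a uniform $o(1)$. Summing over $u$ gives
\[
\E[X_k\one_\beta f]\ge p_0\,\E[X_k\one_\alpha f]-o(1),\qquad \E[X_k\one_\alpha]\ge p_0 .
\]
Let $X\ge0$ be a subsequential weak limit of $X_k$ in $L^2$. The measure $\mu=\E[X\one_\alpha;\vec K\in\cdot\,]$ is non-zero, and $p_0\mu\le\E[X\one_\beta;\vec K\in\cdot\,]$. So $\mu$ is absolutely continuous with respect to both $Q^\alpha$ and $Q^\beta$.
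\end{proof}

\subsection{The zero-one law}

\begin{proof}[Proof of Theorem~\ref{thm:hookup}]
We work under $\p^\alpha$. Given either curve, the other one is an $\SLE_\kappa$ in a Jordan domain bounded by an arc of $\partial\D$ and an arc of the outer boundary of the first curve. By (S2) and (S3), almost surely:
\begin{itemize}
\item every common point of the two curves lies in $\D$ and is visited once by each;
\item $\gamma_2$ and $\gamma_3$ visit the common points in the same order;
\item on $I$, their first common point $z$ is a limit of later ones.
\end{itemize}

Cut $\gamma_2$ and $\gamma_3$ into steps, each of which ends on leaving the disk of radius $1/n$ around its starting point. On $I$, let $j$ and $k$ be the numbers of the steps during which they reach $z$. By the second property, the strands stopped after $j'$ and $k'$ steps intersect if and only if $j'\ge j$ and $k'\ge k$. The event $I\cap\{(j,k)=(j_0,k_0)\}$, and the point $z$ on this event, are therefore determined by the strands stopped after $j_0$ and $k_0$ steps.

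Stop $\gamma_2$ and $\gamma_3$ after $j$ and $k$ steps, and then follow $\gamma_1$ and $\gamma_4$ until they hit $\ol B(z,\delta)$. Let $\CH$ be generated by $I$ and, on $I$, by these four arcs. Decomposing according to $(j,k)$, we see that (C1) and Lemma~\ref{lem:inherit} apply to $\CH$ on $I$. All limits below are taken as $n\to\infty$ and then $\delta\to0$.

Consider the two unexplored middle parts, without their endpoints, and let $I'\subset I$ be the event that they intersect. Their diameters tend to $0$ by the first property, and $\p^\alpha[I\setminus I']\to0$ by the third. On $I'$ the exploration is unresolved. Indeed, a common point of the middle parts lies in $\D$ and off the explored arcs, so both parts run in the component that contains it.

Let $H\subset I$ be the event that the exploration is unresolved and that the remaining modulus is at least $1$. On $I\setminus H$ we have $\p^\alpha[I'\mid\CH]\le\iota(1)$. Therefore
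\[
(1-\iota(1))\,\p^\alpha[I\setminus H]\le\p^\alpha[I\setminus I']\to0 .
\]
On $H$ we have $\p^\alpha[\vec K\in N\mid\CH]\le\theta(1)$. On the other hand, on $I$ the $\sigma$-field $\CH$ determines the two curves up to a distance that tends to $0$. Approximating $\one_{\{\vec K\in N\}}$ in $L^1$ by bounded continuous functions of the curves, we obtain
\[
\one_I\,\p^\alpha[\vec K\in N\mid\CH]\to\one_{I\cap\{\vec K\in N\}}\quad\text{in }L^1 .
\]
This indicator is thus almost surely at most $\theta(1)<1$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:support}}

\subsection{Reconnecting prescribed double points}

\begin{proposition}\label{prop:switch}
There is a coupling $(\eta,\eta')$ of two $\SLE_\kappa$ curves in $\D$ from $-i$ to $i$ for which the following holds almost surely. Let $\eta^*$ be any rearrangement of $\eta$, let $(s,t)$ contain all the times at which $\eta$ is cut, and let $\delta>0$. Then, with positive conditional probability given $\eta$, we have $\rho(\eta',\eta^*)<\delta$ and $\eta'$ is obtained from $\eta$ by replacing $\eta|_{[s,t]}$ by a curve with the same oriented range.
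\end{proposition}

\begin{proof}
Take $\Gamma$ as in (C3). For disks $U\Subset V\Subset\D$, define the following Markov step.
\begin{itemize}
\item Reveal the arcs described in (C3), and pick four endpoints of strands uniformly at random. Do nothing unless they belong to two strands that run in the same component $D$ of the complement of the other strands.
\item Resample these two strands given the revealed arcs, the other strands, and their own oriented range. The latter is read in $\D$ through a conformal map of $D$, with the strands directed from the first and third of the four points.
\item Resample the loops contained in $V$ given the revealed arcs and the new strands.
\end{itemize}
This step preserves the law of $\Gamma$ and changes nothing outside $\ol V$. Suppose that two strands meet at a point of $U$ that lies on no other strand. Then both run in the component $D$ that contains this point. By (C3) and Theorem~\ref{thm:hookup}, for almost every $\Gamma$ and for every such pair, the step changes the hookup of the pair with positive probability.

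For two strands of $\eta$, the above directions agree with those of $\eta$, up to reversing both. To see this, number the endpoints of all strands cyclically. The strands pair these points in a planar way, and so do the revealed arcs together with $J$. Both pairings thus join points of opposite parity, so all strands of $\eta$ start at points of the same parity. Finally, the four endpoints on $\partial D$ alternate in parity, because the points between two consecutive ones are paired among themselves.

Now choose, independently of $\Gamma$, a finite sequence of pairs of disks with rational centers and radii, each sequence having positive probability. Apply the corresponding steps in succession, and let $\eta'$ be the curve from $-i$ to $i$ in the final configuration. It is an $\SLE_\kappa$.

By (S1) and (S2), a rearrangement $\eta^*$ is obtained by changing the hookup at finitely many double points $z_1,\dots,z_n\in\D$. Almost surely no loop of $\Gamma$ contains a double point of $\eta$. Indeed, only countably many of these lie on boundaries of bubbles by Lemma~\ref{lem:interlace}, and a given boundary point lies on no loop of a $\CLE_\kappa$. Choose rational disks $z_j\in U_j\Subset V_j$ of diameter less than $\delta$, with disjoint closures $\ol{V_j}$. Take them so small that the two visits of $\eta$ to $z_j$ belong to distinct strands, both traced during $(s,t)$. No other strand contains $z_j$.

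The steps in $V_1,\dots,V_{j-1}$ do not affect the arcs in $\ol{V_j}$. With positive probability, therefore, the $j$th step changes the hookup of the two strands through $z_j$ for every $j$. The curve $\eta'$ then follows $\eta^*$, except that each passage near a point $z_j$ is replaced by another arc in $\ol{V_j}$. Each pair of new arcs has the same oriented range as the pair that it replaces, and the proposition follows.
\end{proof}

\subsection{The graphs drawn by $\eta$}

In the next two subsections, we fix a sample of $\eta$ that has the almost sure properties of Section~2. Choose increasing finite sets $F_n\subset K$ containing $\pm i$, as follows. For each $n$, subdivide $\eta$ into arcs of diameter at most $1/n$, called the \emph{$n$-pieces}. Let $F_n$ contain their endpoints, and a common point of any two $n$-pieces that intersect. We also require that the chords mapped into $\bigcup_nF_n$ be dense in the set of all chords.

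Cutting $\wh\eta$ at all its visits to $F_n$ gives a directed graph $G_n$ with vertex set $F_n$, in which $J$ is an edge. A directed trail from $-i$ to $i$ that uses every edge other than $J$ exactly once is a rearrangement of $\eta$.

The chords mapped into $F_n$ cut $\Delta_L$ and $\Delta_R$ into convex \emph{faces}. Collapsing these chords embeds $G_n$ in a sphere, with the same faces. Each edge $e$ has a left face $l(e)\subset\Delta_L$ and a right face $r(e)\subset\Delta_R$. The edges of a face $f$ form a directed closed trail, its \emph{rim}, which covers $\Phi(\partial f)$.

Every $1$-cycle $W$ of $G_n$ can be written as $\sum_fc(f)\,\partial f$ with $c(r(J))=0$. The coefficient of the edge $e$ in $W$ is then
\begin{equation}\label{eq:coeff}
c(l(e))-c(r(e)).
\end{equation}
Since $\Phi$ has degree one on the gaps, the winding number of $W$ around a bubble is the value of $c$ on the face that contains its gap.

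\begin{lemma}\label{lem:faces}
Let $f_n$ be a face of $G_n$, for $n$ in an infinite set. Along a subsequence, either the diameters of the rims tend to $0$, or all $f_n$ contain a fixed gap $g$ and the rims converge in the Hausdorff metric to the boundary of the bubble $\Phi(g)$.
\end{lemma}

\begin{proof}
Along a subsequence, the $f_n$ lie in the same disk and converge to a compact convex set $S$. If $\Phi$ is constant on $S$, we are in the first case. Otherwise, take $x,y\in S$ with $\Phi(x)\ne\Phi(y)$. By density, no chord has points of $S$ strictly on both sides. The open segment $(x,y)$ therefore meets no chord, and it lies in a gap $g$. For large $n$, the face $f_n$ meets $g$ and hence contains it. Since no chord separates a point of $S$ strictly from $g$, we get $S=\ol g$. By convexity, $\partial f_n\to\partial g$.
\end{proof}

\subsection{One-way arcs and rearrangements}

Let $\CA$ be the set in part (iii) of Theorem~\ref{thm:support}. It is closed, and it depends only on the oriented range.

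\begin{lemma}\label{lem:directed}
Every one-way arc $\omega$ is a limit of directed simple paths of $G_n$ from $-i$ to $i$.
\end{lemma}

\begin{proof}
We first note that if walks converge to the simple arc $\omega$, then so do their loop-erasures. Indeed, the erased loops correspond to subarcs of $\omega$ whose endpoints are $o(1)$ apart, and such subarcs have diameter $o(1)$ uniformly.

Take points along $\omega$ so finely spaced that consecutive ones lie in intersecting $n$-pieces. This is possible because disjoint $n$-pieces are at positive distance. Following these pieces and ignoring the directions of edges, we get walks in $G_n$ that converge to $\omega$. Let $W_n$ be their loop-erasures.

For an edge $e$ that $W_n$ traverses backwards, consider the smaller of the diameters of the rims of $l(e)$ and $r(e)$. We claim that its maximum over such edges tends to $0$. If not, Lemma~\ref{lem:faces} gives a subsequence of such edges $e_n$ for which $l(e_n)$ and $r(e_n)$ contain the gaps of fixed bubbles $O$ and $O'$, and the rims converge to $\partial O$ and $\partial O'$. Any limit point of the $e_n$ is a gate in $\omega\cap\partial O\cap\partial O'$. Hence $\wh\omega$, and $\wh W_n$ for large $n$, have winding number $1$ around $O$ and $0$ around $O'$. By \eqref{eq:coeff}, the edge $e_n$ has coefficient $+1$ in $\wh W_n$, which is a contradiction.

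Replace each backward edge by the rest of its smaller rim. This gives directed walks that converge to $\omega$, and we erase their loops.
\end{proof}

\begin{proposition}\label{prop:approx}
Every $\gamma\in\CA$ is a limit of rearrangements of $\eta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:directed} and a diagonal argument, there are directed simple paths $C_n$ in $G_n$ that converge to $\gamma$ along a subsequence. As $\wh C_n$ is a simple cycle of a plane graph, the corresponding function $c$ takes only the values $0$ and $1$.

Call a face \emph{misplaced} if it is a left face with $c=0$ or a right face with $c=1$. By \eqref{eq:coeff}, an edge of $\wh C_n$ has no misplaced face, and every other edge has exactly one. The misplaced rims thus partition the edges outside $\wh C_n$. Their maximal diameter tends to $0$. Otherwise, Lemma~\ref{lem:faces} would give a fixed bubble around which $\wh C_n$ and $\wh\eta$ have different winding numbers for infinitely many $n$. This is impossible, since $\gamma$ has the oriented range of $\eta$.

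Fix $\eps=1/k$, and take $n\ge k$ so large that the misplaced rims have diameter at most $\eps$. Since $\gamma$ has range $K$, we may also assume that the distance from any point of $K$ to $C_n$ is less than the distance between any two disjoint $k$-pieces. Every vertex is then joined to $C_n$ by an undirected path in $G_n\setminus J$ of diameter at most $2\eps$.

It remains to insert the misplaced rims into $C_n$ without creating long excursions. Tile the plane by squares of side $\eps$. Split them into $100$ classes, so that two squares of the same class are at distance at least $9\eps$. For a square $Q$, collect the misplaced rims that meet $Q$, and for each of them choose a path to $C_n$ as above. Add to the collection the misplaced rims that contain an edge of one of these paths. All collected rims lie within distance $4\eps$ of $Q$, and each is linked to $C_n$ through collected rims.

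Starting from the trail $C_n$, treat the classes one after another. For each square of the current class, insert those collected rims that have not yet been used, one at a time, each at a vertex that the trail already visits. The $4\eps$-neighborhoods of the squares of one class are disjoint and have diameter less than $10\eps$. Treating one class therefore amounts to inserting closed walks of diameter less than $10\eps$, and moves the trail by at most $10\eps$. The final trail uses each edge other than $J$ once. It is a rearrangement within distance $1000\eps$ of $C_n$.
\end{proof}

\begin{proposition}\label{prop:arcs}
The curve $\eta$ belongs to $\CA$.
\end{proposition}

\begin{proof}
Parameterize $\eta$ by $[0,1]$ and fix $\eps>0$. Let $Z_L$ and $Z_R$ be the sets of endpoints of the chords $(s,t)$ with $t-s\ge\eps$, in $\Delta_L$ and $\Delta_R$ respectively. These sets are compact and disjoint.

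By Lemma~\ref{lem:interlace}, we can cover $Z_L$ by finitely many open intervals cut off by chords of $\Delta_R$, and $Z_R$ by finitely many open intervals cut off by chords of $\Delta_L$. We take their lengths less than $\eps$ and less than half the distance between $Z_L$ and $Z_R$. Any two of the intervals are then nested or have disjoint closures. Let $X_0$ be the complement of their union in $[0,1]$.

Consider the closed sets $X\subset X_0$ that contain $0$ and $1$ and satisfy $\eta(s)=\eta(t)$ for every complementary interval $(s,t)$. The set $X_0$ is one of them. By continuity, this family is stable under decreasing intersections, so it has a minimal element $X$. By minimality, if $s<t$ are in $X$ and $\eta(s)=\eta(t)$, then $(s,t)$ is a complementary interval. Hence $\eta|_X$ traces a simple arc $\omega$. The complementary intervals have length less than $\eps$, because $X$ avoids $Z_L\cup Z_R$. Thus $\rho(\omega,\eta)\to0$ as $\eps\to0$.

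We check that $\omega$ is one-way. The winding number around a bubble is changed by the erasure only if its gap $g$ lies in the cap cut off by a complementary interval $(s,t)$ of $X$. Suppose that such a bubble has a gate of $\omega$ on its boundary. By Lemma~\ref{lem:interlace}, this gate is visited at a single time $x$, and $x\in X\cap\ol g\subset\{s,t\}$. The gate is then a double point, which is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
By Proposition~\ref{prop:arcs}, the conditional law given the oriented range is carried by the closed set $\CA$. This gives (i)$\,\subset\,$(iii). Proposition~\ref{prop:approx} gives (iii)$\,\subset\,$(ii).

In the coupling of Proposition~\ref{prop:switch}, the curve $\eta'$ almost surely belongs to the support of the conditional law given its own oriented range. Hence, for almost every $\eta$, every rearrangement is within any given distance $\delta$ of a curve in (i). This gives (ii)$\,\subset\,$(i). The same argument applies to the conditional law given the range alone.

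Finally, suppose that $\kappa\le\kappa_0$. By \cite[Theorem~1.1 and Lemma~2.5]{GP}, any two components of $\D\setminus\eta$ are joined by a finite chain of components with intersecting boundaries, and consecutive components lie on opposite sides of $\eta$. The side of a component that has an arc of $\partial\D$ on its boundary is known. So the range determines the oriented range, and the two conditional laws coincide.
\end{proof}

\section{Derivation of Theorem~\ref{thm:entropy}}

\subsection{A local change of order}

\begin{lemma}\label{lem:bit}
There are $r>0$, disks $B(w,100r),B(w',100r)\subset B(0,1/400)$, and a coupling $(\xi,\xi')$ of two $\SLE_\kappa$ curves in $\D$ from $-i$ to $i$, such that with positive probability the following holds for some $s<t$.
\begin{itemize}
\item The curves agree outside $(s,t)$, and $\xi([s,t])=\xi'([s,t])\subset B(0,1/400)$.
\item From its first visit to $\ol B(0,1/10)$ until time $s$, the curve $\xi$ stays in $B(0,1/2)$.
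\item By time $t$, the curve $\xi$ has hit $B(w,r)$ before $B(w',100r)$, and $\xi'$ has hit $B(w',r)$ before $B(w,100r)$.
\end{itemize}
\end{lemma}

\begin{proof}
With positive probability, $\xi$ goes from its first visit to $\ol B(0,1/10)$ into $B(0,1/400)$ without leaving $B(0,1/2)$; apply \cite[Lemma~2.3]{MW} at that first visit. Let $[s,t]$ be a short interval just afterwards. By (S1) and Lemma~\ref{lem:interlace}, it contains times $s_1<s_2<t_1<t_2$ with $\xi(s_1)=\xi(t_1)$ and $\xi(s_2)=\xi(t_2)$.

Exchanging the arcs $\xi|_{[s_1,s_2]}$ and $\xi|_{[t_1,t_2]}$ gives a rearrangement. Pick a simple point on each of these arcs. The two points are visited in opposite orders by $\xi$ and by the rearrangement. For small rational $r$ and nearby rational $w,w'$, the third property then holds for all curves close to the rearrangement. We conclude by Proposition~\ref{prop:switch}, since there are countably many choices of $(r,w,w')$.
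\end{proof}

\subsection{The number of independent choices}

Now let $\eta$ be in $\h$, with Loewner maps $g_t$ and driving function $W$. We use the one-point and two-point estimates of \cite{Bef,LW}. For $z=x+iy$ and $\eps\le y/2$, the curve hits $B(z,\eps)$ with probability comparable to $(\eps/y)^{2-d}(\sin\arg z)^{8/\kappa-1}$. For $z,z'$ in a compact subset of $\h$, it hits both $B(z,\eps)$ and $B(z',\eps)$ with probability at most $C\eps^{2(2-d)}|z-z'|^{d-2}$.

Let $Q=[-1,1]\times[2,3]$, $Q^+=[-2,2]\times[1,4]$ and $h=r\eps$. Consider points $v,v'\in h\Z^2$ such that $B(v,400h)$ and $B(v',400h)$ lie in $Q^+$. Let $A(v,v')$ be the set of curves that hit $B(v,200h)$ and do so before hitting $B(v',400h)$. Call two curves \emph{discordant} if, for some such pair, one lies in $A(v,v')$ and the other in $A(v',v)$.

Discordant curves are at Euclidean distance at least $200h$. Otherwise, in a matching parameterization, the second curve would be in $B(v,400h)$ when the first reaches $B(v,200h)$. It would have visited $B(v',200h)$ earlier, and at that time the first curve would have been in $B(v',400h)$.

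\begin{lemma}\label{lem:block}
There are $c,t_0>0$ such that, for all small $\eps$, there is a $\sigma$-field $\CG\subset\sigma(\eta|_{[0,t_0]})$ that determines $\eta([0,t_0])$ and $W_{t_0}$ and has the following property. With probability at least $c$, the conditional law of $\eta|_{[0,t_0]}$ given $\CG$ gives mass at most $\exp(-c\eps^{-d})$ to every Borel set without a discordant pair.
\end{lemma}

\begin{proof}
For $z\in Q\cap1000\eps\Z^2$, let $\sigma_z$ be the hitting time of $\ol B(z,\eps)$, and let $\tau_z$ be the next exit time from $B(z,200\eps)$. The \emph{passages} $\eta|_{[\sigma_z,\tau_z]}$ occupy disjoint time intervals. Let $\CG_z$ be generated by $\eta|_{[0,\sigma_z]}$, by the range of the passage and by $W_{\tau_z}$.

Let $\CG$ record all of $\eta|_{[0,t_0]}$, except that for each passage with $\tau_z\le t_0$ it records only the range and $W_{\tau_z}$. After a stopping time, the law of the future depends only on the range so far and on the current value of $W$. List the passages and the arcs between them chronologically. The conditional law of each, given the earlier ones, then depends only on recorded data. It follows that, given $\CG$, the hidden passages are independent, and the one at $z$ has its conditional law given $\CG_z$.

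On $\{\sigma_z<\infty\}$, let $\pi_z(v,v')$ be the conditional probability given $\CG_z$ that the passage lies in $A(v,v')$. Set
\[
q_z=\one_{\{\sigma_z<\infty\}}\max_{v,v'}\ \min\big(\pi_z(v,v'),\pi_z(v',v)\big).
\]
The maximum is over the boundedly many pairs with $B(v,400h)\cup B(v',400h)\subset B(z,\eps)$. The passage contains the first visit to $B(z,\eps)$, so if it lies in $A(v,v')$ then the whole curve does too. A set without a discordant pair misses $A(v,v')$ or $A(v',v)$ for every pair. Its conditional probability is therefore at most
\begin{equation}\label{eq:product}
\prod_{z:\,\tau_z\le t_0}(1-q_z).
\end{equation}

We next show that $\E[q_z]\ge c\eps^{2-d}$. Let $R_t$ be the conformal radius from $z$ of the unexplored domain, and let $\Theta_t=\arg(g_t(z)-W_t)$. By the one-point estimate and Koebe's theorem, the probabilities that $R$ reaches $100\eps$ and that it reaches $\eps$ are both of order $\eps^{2-d}$. Given the past when $R=100\eps$, the latter event has probability at most $C(\sin\Theta)^{8/\kappa-1}$. Hence, with probability at least $c\eps^{2-d}$, the radius reaches $100\eps$ at a moment when $\sin\Theta\ge c$.

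In the time scale $-\log R$, the angle $\Theta$ is a regular diffusion on $(0,\pi)$. Let $\zeta$ be the first time at which $R\le100\eps$ and $\Theta=\pi/2$. It follows that the event $H=\{\zeta<\infty,\ R_\zeta\ge50\eps\}$ has probability at least $c\eps^{2-d}$.

On $H$, let $\psi$ map $(\D;-i,i,0)$ conformally onto the unexplored domain marked by $(\eta(\zeta),\infty,z)$. Koebe's estimates give
\[
\psi(B(0,\tfrac1{400}))\subset B(z,\eps),\qquad \ol B(z,\eps)\subset\psi(B(0,\tfrac1{10})),\qquad \psi(B(0,\tfrac12))\subset B(z,200\eps).
\]
If $v\in h\Z^2$ is nearest to $\psi(w)$, they also give
\[
\psi(B(w,r))\subset B(v,200h),\qquad B(v,400h)\subset\psi(B(w,100r)),
\]
and likewise for a point $v'$ nearest to $\psi(w')$. Continue the curve after $\zeta$ by $\psi(\xi)$ and by $\psi(\xi')$, where $(\xi,\xi')$ is the coupling of Lemma~\ref{lem:bit}. We obtain two $\SLE_\kappa$ curves. With probability at least $c\eps^{2-d}$, they have the same $\CG_z$-data and their passages lie in $A(v,v')$ and $A(v',v)$ respectively, for some pair. For a fixed pair, this probability is at most
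\[
\E\big[\pi_z(v,v');\ \pi_z(v,v')\le\pi_z(v',v)\big]+\E\big[\pi_z(v',v);\ \pi_z(v',v)<\pi_z(v,v')\big]\le\E[q_z].
\]
This proves the claim.

Consequently $\E[\sum_zq_z]\ge c\eps^{-d}$. Since $q_z\le\one_{\{\sigma_z<\infty\}}$, the one-point and two-point estimates give $\E[(\sum_zq_z)^2]\le C\eps^{-2d}$. By the Paley-Zygmund inequality, $\sum_zq_z\ge c\eps^{-d}$ with probability at least $2c$, after decreasing $c$. By transience, we can choose $t_0$ so that $\eta$ visits $Q^+$ after $t_0$ with probability at most $c$. The lemma now follows from \eqref{eq:product}.
\end{proof}

\subsection{The two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We write $\eta$ for $\eta|_{[0,T]}$ and begin with the upper bound. Let $M=\lceil\log^2(1/\eps)\rceil$ and $\lambda=(T\wedge1)/(Mt_0)$. Split $[0,T\wedge1]$ into $M$ blocks of equal length. For $0\le k<M$, block $k$ is the image of an independent $\SLE_\kappa$ on $[0,t_0]$ under
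\[
f_k(z)=g_{k\lambda t_0}^{-1}\big(\sqrt\lambda\,z+W_{k\lambda t_0}\big).
\]
The deterministic bound $|(g_t^{-1})'(x+iy)|\ge y/\sqrt{y^2+4t}$ gives $|f_k'|\ge c/M$ on $Q^+$.

Let $\CG^*$ be generated by the $\sigma$-fields of Lemma~\ref{lem:block} for the $M$ blocks and by the increments of $W$ after $T\wedge1$. It determines $\eta([0,T])$ and all the $f_k$. Let $E_\eps\in\CG^*$ be the event that $\eta([0,T\wedge1])\subset B(0,M)$ and that the conclusion of Lemma~\ref{lem:block} holds for at least one block. The probabilities $\p[E_\eps^c]\le(1-c)^M+Ce^{-cM^2}$ are summable over dyadic $\eps$.

Consider two curves with the same $\CG^*$-data in $E_\eps$, whose blocks with index $k$ are discordant before $f_k$ is applied. The set $f_k(Q^+)$ is unvisited before that block. By Koebe's theorem and the argument preceding Lemma~\ref{lem:block}, the spherical distance between the two curves is at least $4\delta$, where $\delta=c\eps/M^3$. Hence, on $E_\eps$, every ball of radius $2\delta$ has conditional probability at most $a^2$ given $\CG^*$, where $a=\exp(-c\eps^{-d}/2)$.

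Call a curve $\gamma$ \emph{heavy} if $\nu(B_\rho(\gamma,\delta))\ge a$. The set of heavy curves is determined by the range. A maximal $2\delta$-separated subset has at most $1/a$ elements, so this set is covered by $1/a$ balls of radius $2\delta$. Thus $\p[E_\eps,\ \eta\text{ is heavy}]\le a$. By the Borel-Cantelli lemma along dyadic $\eps$ and by monotonicity, almost surely
\[
\nu(B_\rho(\eta,\delta))\le\exp\big(-\delta^{-d+o(1)}\big)\quad\text{as }\delta\to0 .
\]

For the lower bound, map $\h$ to $\D$ and fix $p>d$. By \cite{FT}, the curve has finite $p'$-variation on bounded time intervals for every $p'>d$. By reversibility, this also holds for the whole curve in $\D$. Almost surely, for all small $\eps$, the curve $\eta$ is therefore within distance $\eps/2$ of a polygonal path from $-i$ that has at most $\eps^{-p}$ steps, each of length at most $\eps$ and belonging to $(\eps/100)\Z^2$.

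There are at most $\exp(C\eps^{-p})$ such paths. Consider the balls of radius $\eps/2$ around them. The probability that $\eta$ belongs to one of these balls whose $\nu$-mass is less than $\exp(-2C\eps^{-p})$ is at most $\exp(-C\eps^{-p})$. By the Borel-Cantelli lemma, almost surely $\nu(B_\rho(\eta,\eps))\ge\exp(-2C\eps^{-p})$ for all small dyadic $\eps$. We conclude by letting $p\downarrow d$.
\end{proof}

\section{Comments}\label{sec:comments}

\subsection{The conditional law}

Section~\ref{subsec:tree} suggests that the conditional law of $\eta$ given its oriented range is a continuum uniform spanning tree on the left bubbles. Theorem~\ref{thm:support} is the analog, at the level of supports, of the fact that edge exchanges connect all spanning trees. Identifying the law would presumably require effective resistances between bubbles that are measurable functions of the oriented range. We have not constructed these.

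\subsection{The sides of the bubbles}

By Theorem~\ref{thm:support}, the supports given the range and given the oriented range agree if and only if the range determines the side of every bubble. The constant $\kappa_0$ enters only through the connectivity of the adjacency graph of bubbles. The equality of the two supports therefore extends to every $\kappa$ for which this graph is connected. Liu and Zhuang \cite{LZ} proved that the graph is disconnected when $\kappa$ is close to $8$. In that regime, we do not know whether the range reveals on which side of the curve a given point lies.

\begin{thebibliography}{99}

\bibitem{AMY} V.~Ambrosio, J.~Miller and Y.~Yuan. Multiple $\SLE_\kappa$ from $\CLE_\kappa$. arXiv:2503.08958, 2025.

\bibitem{Bef} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36 (2008), 1421--1452.

\bibitem{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427 (2021).

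\bibitem{FT} P.~K.~Friz and H.~Tran. On the regularity of SLE trace. \emph{Forum Math. Sigma} 5 (2017), e19.

\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26 (2013), 939--1024.

\bibitem{GP} E.~Gwynne and J.~Pfeffer. Connectivity properties of the adjacency graph of $\SLE_\kappa$ bubbles for $\kappa\in(4,8)$. \emph{Ann. Probab.} 48 (2020), 1495--1519.

\bibitem{LW} G.~F.~Lawler and B.~M.~Werness. Multi-point Green's functions for SLE and an estimate of Beffara. \emph{Ann. Probab.} 41 (2013), 1513--1555.

\bibitem{LZ} H.~Liu and Z.~Zhuang. Schramm-Loewner evolution contains a topological Sierpi\'nski carpet when $\kappa$ is close to $8$. arXiv:2506.09609, 2025.

\bibitem{IG1} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164 (2016), 553--705.

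\bibitem{IG3} J.~Miller and S.~Sheffield. Imaginary geometry III: reversibility of $\SLE_\kappa$ for $\kappa\in(4,8)$. \emph{Ann. of Math.} 184 (2016), 455--486.

\bibitem{MSW} J.~Miller, S.~Sheffield and W.~Werner. Non-simple SLE curves are not determined by their range. \emph{J. Eur. Math. Soc.} 22 (2020), 669--716. arXiv:1609.04799.

\bibitem{MW} J.~Miller and H.~Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \emph{Probab. Theory Related Fields} 167 (2017), 45--105.

\bibitem{RS05} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005), 883--924.

\bibitem{S0} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118 (2000), 221--288.

\end{thebibliography}

\end{document}
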